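# The largest point and the largest limit point of the bounded-depth spectrum of random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_k$ be the set of $\alpha\in(0,s-1)$ for which the random $s$-uniform hypergraph $G^s(n,n^{-\alpha})$ violates the zero-one law for first-order sentences of quantifier depth at most $k$. For $s\ge3$ and $k\ge s+1$, we prove that $\max S_k=s-1-1/(2^{k-s+2}-3)$. For $s\ge3$ and $k\ge s+2$, we prove that the largest limit point of $S_k$ is $s-1-1/2^{k-s-1}$. The second formula also holds for graphs when $k\ge5$, and is new there too.

## 1. Introduction

Fix $s\ge2$. In $G^s(n,p)$, each $s$-subset of $[n]$ is an edge independently with probability $p$. First-order formulas use equality and the $s$-ary edge predicate $N$. The *$k$-spectrum* $S_k$ is the set of $\alpha\in(0,s-1)$ such that, for some sentence $\varphi$ of quantifier depth at most $k$, the probability $\Pr[G^s(n,n^{-\alpha})\models\varphi]$ tends neither to $0$ nor to $1$. Write $S_k'$ for its set of limit points. The subject goes back to Shelah and Spencer [8] and Spencer [9].

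### Previous results

For $s\ge3$ and $k\ge s+1$, Popova [7], improving [6], proved
$$
\max S_k\in\Big\{s-1-\frac1{2^{k-s+2}-3},\ \ s-1-\frac1{2^{k-s+2}-2}\Big\}.
$$
For $k-s$ sufficiently large, she also proved
$$
s-1-\frac1{2^{k-s-4}}\le\max S_k'\le s-1-\frac1{2^{k-s+1}}.
$$

For graphs, Zhukovskii [12, 14] showed that $\max S_k=1-1/(2^k-2)$ for $k\ge4$. Improving a result of Spencer and Zhukovskii [10], he proved in [13] that
$$
1-\frac1{2^{k-5}}\le\max S_k'\le1-\frac1{2^{k-1}}\qquad(k\ge8).
$$
To our knowledge, these are the best previous bounds.

### New results

We determine both quantities exactly.

**Theorem 1.** *For all $s\ge3$ and $k\ge s+1$,*
$$
\max S_k=s-1-\frac1{2^{k-s+2}-3}.
$$

The new assertion is the zero-one $k$-law at Popova's second candidate. That candidate is the analogue of the answer for graphs, so graphs and hypergraphs behave differently.

**Theorem 2.** *Let $s\ge2$, $k\ge s+1$ and $L=2^{k-s-1}$.*

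*(a) For every $\varepsilon>0$, only finitely many points of $S_k$ are at least $s-1-1/L+\varepsilon$.*

*(b) Suppose that $s\ge3$ and $k\ge s+2$, or that $s=2$ and $k\ge5$. Then $s-1-\frac1L+\frac1{mL}\in S_k$ for every integer $m\ge2$.*

*Consequently, under the assumptions of (b),*
$$
\max S_k'=s-1-\frac1{2^{k-s-1}}.
$$

For graphs this gives $\max S_k'=1-1/2^{k-3}$ whenever $S_k'$ is nonempty, because $S_k$ is finite for $k\le4$ by Yarovikov and Zhukovskii [11]. The main theorem of [11], that $3/5\notin S_4'$, is a special case of part (a).

For $s\ge3$, the least $k$ with $S_k$ infinite is $s+1$ or $s+2$ [5]. We do not decide which. For $k=s+1$ we show only that no limit point exceeds $s-2$.

### Methods and credit

Safe extensions, closures and generic extensions come from [8]; see [2] for the model-theoretic viewpoint. The halving strategy in Lemma 6 is a version of those in [6, 14]. The device of asking that no vertex be joined to every member of a definable set follows [7, 13]. Popova [6] observed that a distance pattern which certifies a cycle in a graph need not do so in a hypergraph. Lemma 12 turns that observation into a strategy for Duplicator.

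We use the compactness theorem, basic facts about Ehrenfeucht–Fraïssé games [3], Harris's inequality [1], and the Kim–Vu inequality [4]. Everything else is proved below.

## 2. Closed subhypergraphs

### 2.1. Notation

Throughout,
$$
\alpha=s-1-\frac1\tau,\qquad \tau>1,
$$
and $\alpha',\tau'$ are related in the same way. Hypergraphs are $s$-uniform. Subhypergraphs are finite, may be empty, and need not be induced. A set of vertices is regarded as an edgeless hypergraph. An *embedding* is an injection that sends edges to edges. Its image consists of the images of the vertices and edges.

For a hypergraph $Y$ with $v(Y)$ vertices and $e(Y)$ edges, put
$$
d(Y)=v(Y)-(s-1)e(Y),\qquad f(Y)=v(Y)-\alpha e(Y)=d(Y)+\frac{e(Y)}\tau.
$$
For $g\in\{v,e,d,f\}$ and $X\subseteq Y$, write $g(Y/X)=g(Y)-g(X)$. For arbitrary $X,Y$ we have
$$
g(X\cup Y/X)=g(Y/X\cap Y).
$$

The words *connected*, *cycle* and *tree* refer to the vertex–edge incidence graph. Thus $d(Y)$ is the number of components minus the cyclomatic number of that graph. A connected $Y$ has $d(Y)\le1$, with equality exactly when it is a tree.

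The distance $\operatorname{dist}(x,y)$ is the least number of edges in a connected subhypergraph containing $x$ and $y$. A subhypergraph attaining this minimum is a *geodesic*. Vertices at distance $1$ are *adjacent*. A geodesic that is a tree is a *loose path*: consecutive edges share exactly one vertex, and other pairs of edges are disjoint.

We often use the following fact.

> **(F)** If $Y$ is connected and meets $X$, then $d(X\cup Y/X)\le0$. The inequality is strict if $Y$ has a cycle not contained in $X$. It is also strict if $Y\not\subseteq X$ is a geodesic between two vertices of $X$.

To see this, add the missing edges of $Y$ one at a time, each meeting what is already present. An edge with $j$ vertices already present changes $d$ by $1-j$. The last edge of the cycle or geodesic to be added has $j\ge2$.

We make three definitions.

- $Y\supseteq X$ is *safe over $X$* if $f(Z/X)>0$ whenever $X\subsetneq Z\subseteq Y$.
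- $X\subseteq G$ is *$r$-closed* if $f(Y/X)>0$ whenever $X\subsetneq Y\subseteq G$ and $e(Y/X)\le r$. Every such $Y$ is then safe over $X$.
- $\alpha$ is *$r$-regular* if $j\alpha\notin\mathbb Z$ for $1\le j\le r$. This is automatic when $r<\tau$.

A hypergraph $Y$ witnessing that $X$ is not $r$-closed has at least one new edge and at most $\alpha r$ new vertices. So there are finitely many possibilities for $Y$ up to isomorphism over $X$. In particular, being $r$-closed is a first-order condition.

### 2.2. Two probabilistic lemmas

**Lemma 3.** *Suppose that $f(Z)\ge0$ for all $Z\subseteq H$. For every $r$, the probability that $G^s(n,n^{-\alpha})$ contains an $r$-closed copy of $H$ has positive lower limit. The case $H=\varnothing$ is included.*

*Proof.* Condition on a fixed copy of $H$ being present. Consider the potential extensions $Y\supsetneq H$ with $e(Y/H)\le r$ and $f(Y/H)\le0$. The sum of their conditional probabilities is $O(1)$. By Harris's inequality, for large $n$ the conditional probability that none is present is at least
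$$
\prod_Y\big(1-n^{-\alpha e(Y/H)}\big)\ge c>0.
$$

Let $\xi$ count embeddings of $H$, and let $\xi_0\le\xi$ count those with $r$-closed image. Then $\mathbb E\xi_0\ge c\,\mathbb E\xi$, and
$$
\mathbb E\xi^2=O\Big(\sum_{Z\subseteq H}n^{2f(H)-f(Z)}\Big)=O\big((\mathbb E\xi)^2\big).
$$
The lemma follows from $\Pr[\xi_0>0]\ge(\mathbb E\xi_0)^2/\mathbb E\xi^2$. ∎

The next lemma is a form of the generic extension theorem of [8]. As usual, a.a.s. means with probability tending to $1$.

**Lemma 4.** *Let $\alpha$ be $r$-regular and let $B$ be safe over $A$. A.a.s., every embedding of $A$ in $G^s(n,n^{-\alpha})$ with $r$-closed image extends to an embedding of $B$ with $r$-closed image.*

*Proof.* The Kim–Vu inequality [4] states the following. Let $\xi$ be a multilinear polynomial of degree $q\ge1$, with nonnegative coefficients, in $n_0$ independent indicator variables. Let $E_1$ be the largest expectation of a partial derivative of positive order, and put $E_0=\max(\mathbb E\xi,E_1)$. Then, for $\lambda>1$,
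$$
\Pr\big[|\xi-\mathbb E\xi|>c_q\sqrt{E_0E_1}\,\lambda^q\big]=O_q\big(e^{-\lambda}n_0^{q-1}\big).
$$

For $C\supseteq A$ and an injection $\phi:V(A)\to[n]$, let $\xi_C(\phi)$ count the injections $V(C)\to[n]$ that extend $\phi$ and send all edges of $C$ outside $A$ to edges. Its expectation is $(1+o(1))n^{f(C/A)}$. Each partial derivative of positive order has expectation $O(\max_{A\subsetneq Z\subseteq C}n^{f(C/Z)})$.

Put $g(C)=\max_{A\subseteq Z\subseteq C}f(C/Z)$ and take $\lambda=\log^2n$. Since $B$ is safe over $A$, for each fixed $C$ we obtain that a.a.s., for all $\phi$,
$$
\xi_B(\phi)=(1+o(1))n^{f(B/A)},\qquad \xi_C(\phi)\le n^{g(C)+o(1)}.\tag{1}
$$
When there are no new edges, these estimates are trivial.

Suppose that a copy of $A$ is $r$-closed but a copy of $B$ extending it is not. Choose an inclusion-minimal $C\supsetneq B$ in the random hypergraph with $e(C/B)\le r$ and $f(C/B)\le0$. Regularity gives $f(C/B)<0$. Minimality then gives $f(C/C_0)<0$ whenever $B\subseteq C_0\subsetneq C$. For $A\subseteq Z\subseteq C$, it follows that
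$$
f(C/Z)=f(C/Z\cup B)+f(B/Z\cap B)\le f(B/A).
$$
Equality requires $Z\cup B=C$ and $Z\cap B=A$. In that case $e(Z/A)\le r$ and $f(Z/A)=f(C/B)<0$, contradicting the closedness of $A$. Hence $g(C)<f(B/A)$.

There are finitely many possibilities for $C$. By (1), only $o(n^{f(B/A)})$ of the extensions to $B$ fail to be $r$-closed. ∎

### 2.3. Limit models

An *$\alpha$-model* is an infinite hypergraph satisfying the following two conditions.

- **(S)** Every subhypergraph $Y$ has $f(Y)\ge0$.
- **(E)** If $\alpha$ is $r$-regular and $B$ is safe over $A$, every embedding of $A$ with $r$-closed image extends to an embedding of $B$ with $r$-closed image.

These are schemes of first-order axioms. Each axiom holds a.a.s., by the first moment method or by Lemma 4. By compactness, a sentence true in all $\alpha$-models holds a.a.s. In particular, **if all $\alpha$-models agree on sentences of depth at most $k$, then $\alpha\notin S_k$.**

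If $\alpha$ is $r$-regular, then $\varnothing$ is $r$-closed in every $\alpha$-model. Moreover, every subhypergraph lies in an $r$-closed one. Indeed, adjoining a witness to non-closedness decreases $f$ by at least $\min_{1\le j\le r}\operatorname{dist}(j\alpha,\mathbb Z)>0$, so by (S) the process stops.

**Lemma 5.** *In an $\alpha$-model, the following hold for $0\le r<\tau$.*

*(a) $X$ is $r$-closed if and only if $d(Y/X)\ge0$ for all $Y\supseteq X$ with $e(Y/X)\le r$. Every subhypergraph with fewer than $\tau$ edges has $d\ge0$.*

*(b) If $X$ is $r$-closed, $Y\supseteq X$, $e(Y/X)=j\le r$ and $d(Y/X)\le0$, then $Y$ is $(r-j)$-closed.*

*(c) An $r$-closed $X$ contains every geodesic of length at most $r$ between its vertices. It also contains every cycle of every connected $Y$ that meets $X$ and has at most $r$ edges.*

*(d) A tree $T$ is $r$-closed if and only if every connected $Y\supseteq T$ with $e(Y/T)\le r$ is a tree. Every subtree of an $r$-closed tree is $r$-closed.*

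*(e) Let $X\subseteq A$ both be $r$-closed, and let $Y$ be an abstract safe extension of $X$. There is a copy $Y^*$ of $Y$ over $X$ such that $Y^*\cap A=X$ and both $Y^*$ and $A\cup Y^*$ are $r$-closed.*

*Proof.* If $Y\ne X$ and $e(Y/X)<\tau$, then $f(Y/X)>0$ when $d(Y/X)\ge0$, and $f(Y/X)<0$ otherwise. This gives (a). Part (b) follows from $d(Z/Y)=d(Z/X)-d(Y/X)$, and (c) follows from (F).

In (d), necessity follows from (a). For sufficiency, consider any extension of $T$ with at most $r$ new edges. Its component containing $T$ has $d=1$, and its other components have $d\ge0$. For the assertion about a subtree $T_0$, apply the criterion to $Y\cup T$, where $Y$ is a connected extension of $T_0$.

For (e), glue $A$ and $Y$ along $X$. The result is safe over $A$, so (E) gives an $r$-closed copy $B=A\cup Y^*$. If $Z\supseteq Y^*$ and $e(Z/Y^*)\le r$, then
$$
d(Z/Y^*)=d(Z\cup B/B)+d(Z\cap A/X)\ge0.\qquad∎
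$$

### 2.4. Closed subhypergraphs determine types

Let $\ell=2^j$ with $j\ge0$. For tuples $\bar x$ in $G$ and $\bar x'$ in $G'$, write $\bar x\sim_\ell\bar x'$ if they satisfy the same formulas of depth at most $s-2+j$. Equivalently, Duplicator wins the Ehrenfeucht–Fraïssé game with $s-2+j$ further rounds from this position. We use two standard facts [3].

- For tuples of a fixed length, there are finitely many $\sim_\ell$-classes.
- $\bar x\sim_{2\ell}\bar x'$ if and only if for every $y\in G$ there is $y'\in G'$ with $\bar xy\sim_\ell\bar x'y'$, and conversely.

The relation $\operatorname{dist}(x,y)\le1$ is definable with depth $s-2$. By bisection, $\operatorname{dist}(x,y)\le t$ is defined by a formula $D_t(x,y)$ of depth $s-2+\lceil\log_2t\rceil$. Hence $\sim_\ell$ preserves distances up to $\ell$.

**Lemma 6.** *Let $G$ be an $\alpha$-model and $G'$ an $\alpha'$-model. Let $\ell<\min(\tau,\tau')$ be a power of two. If $\phi:X\to X'$ is an isomorphism between $\ell$-closed subhypergraphs of $G$ and $G'$, then $\bar x\sim_\ell\phi(\bar x)$ for every tuple $\bar x$ in $X$.*

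*Proof.* Let $\ell=1$. Every edge with at least two vertices in $X$ belongs to $X$, and likewise for $X'$. Duplicator follows $\phi$ on $X$ and matches vertices outside $X$ with vertices outside $X'$, preserving equality. After $s-2$ rounds, any edge spanned by chosen vertices has at least two vertices in $X$ or $X'$, respectively. So Duplicator wins.

Let $\ell=2h$ and $y\in G$. If $X\cup\{y\}$ is $h$-closed, call it $Y$. Otherwise choose $Y\supseteq X\cup\{y\}$ with at most $h$ new edges and $d(Y/X\cup\{y\})\le-1$. Then $d(Y/X)\le0$, so $Y$ is $h$-closed by Lemma 5(b).

In both cases $Y$ is safe over $X$. Since $e(Y/X)<\min(\tau,\tau')$, it is also safe with respect to $\alpha'$. By (E), $\phi$ extends to an embedding of $Y$ with $h$-closed image. Induction gives $\bar xy\sim_h\phi(\bar xy)$. Moves in $G'$ are symmetric. ∎

## 3. Proof of Theorem 2(a)

Here $\sim_L$ corresponds to depth $k-3$, and $\sim_{4L}$ to depth $k-1$. Fix $\tau_0>L$ and consider only parameters $\tau\ge\tau_0$. Let $t$ be the number of $\sim_L$-classes of triples, over all hypergraphs. Put
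$$
\delta=1-\frac L{\tau_0},\qquad R=L\Big(\Big\lfloor\frac{t+1}\delta\Big\rfloor+1\Big).
$$
These constants do not depend on $\tau$.

**Lemma 7.** *Let $A$ be $R$-closed in an $\alpha$-model, and let $U$ be a set of at most $t+1$ vertices. There is an $L$-closed $B\supseteq A\cup U$ with $e(B/A)\le R$.*

*Proof.* Start with $B_0=A\cup U$. If $B_i$ is not $L$-closed, choose $B_{i+1}\supseteq B_i$ with at most $L$ new edges and $d(B_{i+1}/B_i)\le-1$. Then $f(B_{i+1}/B_i)\le-\delta$.

If the process reached $i=R/L$, we would have $e(B_i/A)\le R$ and $f(B_i/A)\le t+1-i\delta<0$. This contradicts the closedness of $A$. ∎

Delete from $[s-1-1/\tau_0,\,s-1)$ the finitely many points that are not $R$-regular. Finitely many intervals remain. It suffices to show that each such interval $J$ contains finitely many points of $S_k$. For an extension with at most $R$ new edges, safety does not depend on the choice of $\alpha\in J$.

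**Lemma 8.** *Let $\alpha,\alpha'\in J$. Let $\phi:A\to A'$ be an isomorphism between $R$-closed subhypergraphs of an $\alpha$-model $G$ and an $\alpha'$-model $G'$. Then $a\sim_{4L}\phi(a)$ for every vertex $a$ of $A$.*

*Proof.* Put $a'=\phi(a)$. By symmetry it suffices, given $z\in G$, to find $z'\in G'$ with $az\sim_{2L}a'z'$.

For each $\sim_L$-class realized by a triple $azu$ in $G$, choose one such vertex $u$. Let $U$ be the set of chosen vertices, so $|U|\le t$. Lemma 7 gives an $L$-closed $B\supseteq A\cup U\cup\{z\}$ with $e(B/A)\le R$. It is safe over $A$ for $\alpha$, and hence for $\alpha'$. By (E), extend $\phi$ to an embedding of $B$ with **$R$-closed** image $B'$. Put $z'=\phi(z)$.

Given $u\in G$, choose $u_0\in U$ with $azu\sim_Lazu_0$. Lemma 6, applied to $B$ and $B'$, gives $azu\sim_La'z'\phi(u_0)$.

Conversely, let $u'\in G'$. Since $B'$ is $R$-closed, Lemma 7 gives an $L$-closed $C'\supseteq B'\cup\{u'\}$ with $e(C'/B')\le R$. It is safe over $B'$ for $\alpha'$, and hence for $\alpha$. Since $B$ is $L$-closed, (E) extends $\phi^{-1}$ to an embedding of $C'$ in $G$ with $L$-closed image. If $u$ is the image of $u'$, Lemma 6 gives $azu\sim_La'z'u'$. ∎

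Now let $\alpha'<\alpha$ belong to $J$, and let $a$ be a vertex of an $\alpha$-model. Choose an $R$-closed $A$ containing $a$. By (S), every nonempty $Z\subseteq A$ satisfies $v(Z)-\alpha'e(Z)>0$. Thus $A$ is safe over $\varnothing$ for $\alpha'$, and every $\alpha'$-model contains an $R$-closed copy of $A$. Lemma 8 yields:

> A $\sim_{4L}$-class of vertices realized in some $\alpha$-model is realized in every $\alpha'$-model.

Consequently, for each class there is at most one $\alpha\in J$ at which it is realized in some but not all $\alpha$-models. There are finitely many classes. So for all but finitely many $\alpha\in J$, all $\alpha$-models realize the same classes. They then agree on sentences of depth at most $k$, and $\alpha\notin S_k$.

Since $\tau_0>L$ was arbitrary, Theorem 2(a) follows. ∎

## 4. Proof of Theorem 2(b)

We have $L\ge2$ if $s\ge3$, and $L\ge4$ if $s=2$. Fix $m\ge2$ and let $\tau=Lm/(m-1)$. Then $L<\tau$, and
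$$
\alpha=s-1-\frac1L+\frac1{mL},\qquad \frac L\tau=1-\frac1m.
$$

### The sentence

For $s\ge3$, a *knot at $u$* is a pair of distinct edges that share $u$ and at least one other vertex. For $s=2$, it is a triangle through $u$. Let $\kappa\in\{2,3\}$ be its number of edges. A knot at $u$ contains a cycle through $u$, and all its vertices are within distance $1$ of $u$.

For $s\ge3$, the statement that distinct vertices $x,y$ lie in two common edges has depth $s-1$. It says that there is $w\notin\{x,y\}$ such that one edge through $x,y$ contains $w$ and another does not. Hence, for every $s\ge2$, the existence of a knot at $u$ is expressed by a formula $K(u)$ of depth $s$.

Define a set $U(a)$ as follows.

- If $L\ge4$, then $u\in U(a)$ means that $K(u)$ holds and $\operatorname{dist}(a,u)=L-\kappa$.
- If $L=2$, then $u\in U(a)$ means that $u\ne a$ and $a,u$ lie in two common edges.

In both cases $a\notin U(a)$, and the relation $u\in U(a)$ has depth at most $s-2+\log_2L=k-3$.

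Let $\varphi$ assert that there is a vertex $a$ such that

1. no two vertices of $U(a)$ are adjacent; and
2. there is no $z$ with $\operatorname{dist}(a,z)>L$ and $\operatorname{dist}(u,z)\le L$ for all $u\in U(a)$.

This sentence has depth at most $k$ and does not depend on $m$.

For $u\in U(a)$, choose a witness $W(u)$. If $L\ge4$, it is the union of a geodesic from $a$ to $u$ and a knot at $u$. If $L=2$, it is a pair of edges through $a$ and $u$. The witness is connected, has at most $L$ edges, and contains $a$ and a cycle through $u$.

Every vertex of $U(a)$ lying in $W(u)$ is equal or adjacent to $u$. Indeed, when $L\ge4$, the vertices of the geodesic outside its last edge are too close to $a$ to belong to $U(a)$.

### The sentence fails with probability bounded away from zero

We show that $\varphi$ is false in every $\alpha$-model in which $\varnothing$ is $mL$-closed. This implication then holds a.a.s., and Lemma 3 with $H=\varnothing$ gives the claim.

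Let $a$ satisfy condition 1. Suppose that $U(a)$ contains distinct vertices $u_1,\dots,u_m$. Put $X_0=\{a\}$ and $X_i=X_{i-1}\cup W(u_i)$. By condition 1, $u_i\notin X_{i-1}$, so (F) gives $d(X_i/X_{i-1})\le-1$. Therefore $e(X_m)\le mL$ and
$$
f(X_m)\le1-m+\frac{mL}\tau=0,
$$
a contradiction. Thus $|U(a)|\le m-1$.

Choose an $L$-closed $A\supseteq\{a\}\cup U(a)$. Form an abstract extension $B$ by adding a vertex $z$ and, for each $u\in U(a)$, a loose path of length $L$ from $z$ to $u$. All vertices of these paths other than their ends are new and distinct.

Let $A\subsetneq Z\subseteq B$ contain exactly $j$ complete paths. The edges and non-end vertices of an incomplete path contribute at least $0$ to $d(Z/A)$. Those of a complete path contribute $-1$. If $j=0$, then $d(Z/A)\ge0$, and hence $f(Z/A)>0$. If $j\ge1$, then $z\in Z$ and
$$
f(Z/A)\ge1-j+\frac{jL}\tau=1-\frac jm>0.
$$
So $B$ is safe over $A$, and (E) gives an $L$-closed copy of $B$ over $A$.

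Inside $B$, the distance from $a$ to $z$ exceeds $L$. By Lemma 5(c), the same holds in the model. Hence condition 2 fails.

### The sentence holds with probability bounded away from zero

Define a *petal* with root $a$ and tip $u$ as follows. If $L\ge4$, take a loose path of length $L-\kappa$ from $a$ to $u$, and attach a knot at $u$ using otherwise new vertices. When $s\ge3$, the two edges of this knot share exactly two vertices. If $L=2$, take two edges with intersection $\{a,u\}$. A petal has $L$ edges and exactly one cycle.

Let $H$ consist of $m$ petals, with tips $u_1,\dots,u_m$, that share only their root $a$. A connected $Z\subseteq H$ with $j$ cycles has $d(Z)=1-j$. If $j\ge2$, it contains $j$ whole petals, so $f(Z)\ge1-j/m\ge0$. Thus $f\ge0$ on all subhypergraphs of $H$. By Lemma 3, it suffices to prove $\varphi$ in every $\alpha$-model that contains an $mL$-closed copy of $H$.

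Apply Lemma 5(c) with $r=L$. Distances up to $L$ between vertices of $H$ are computed inside $H$. For $u\in U(a)$, the cycles of $W(u)$ lie in $H$. It follows that $U(a)=\{u_1,\dots,u_m\}$ and that condition 1 holds.

Suppose that $z$ violates condition 2. Let $Q$ be a union of geodesics from $z$ to $u_1,\dots,u_m$. It is connected and has at most $mL$ edges. It avoids $a$, because all its vertices are within distance $L$ of $z$.

In $Q$, identify vertices that belong to the same petal, and discard the edges of $H$, which collapse to points. The result is connected, has $m+v(H\cup Q/H)$ vertices, and has $e(H\cup Q/H)$ edges of size at most $s$. Hence
$$
m+v(H\cup Q/H)\le1+(s-1)\,e(H\cup Q/H).
$$
Thus $d(H\cup Q/H)\le1-m<0$, and $f(H\cup Q/H)\le1-m+mL/\tau=0$. This contradicts the $mL$-closedness of $H$. So $\varphi$ holds.

We conclude that $\alpha\in S_k$, which completes the proof of Theorem 2. ∎

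## 5. Proof of Theorem 1

Let $s\ge3$ and $M=2^{k-s+1}\ge4$. The relation $\sim_M$ corresponds to depth $k-1$. We must show that the zero-one $k$-law fails at $\tau=2M-3$ and holds for all $\tau>2M-3$.

Call $x$ a *corner* if there are $y,z$ such that $x,y,z$ are pairwise adjacent and no edge contains all three. This property has depth $s$. A corner lies on a cycle with three edges.

### 5.1. Failure at $\tau=2M-3$

This is due to Popova [7, Theorem 8]. We include the short argument for completeness.

If $\theta$ has depth $s$, define
$$
\theta_4=\theta,\qquad\theta_{2\ell}(x)=\exists y\,\big(D_\ell(x,y)\wedge\theta_\ell(y)\big).
$$
Then $\theta_M(x)$ has depth $k-1$ and says that $x$ is within distance $M-4$ of a vertex satisfying $\theta$. So a sentence of depth $k$ can assert that some vertex is within distance $M-4$ both of a corner and of a vertex satisfying $K$.

If this sentence holds, some connected subhypergraph with at most $2M-3$ edges contains two distinct cycles. It has $f\le0$, so $\varnothing$ is not $(2M-3)$-closed.

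Conversely, let $H$ consist of a loose triangle and a pair of edges sharing exactly two vertices, joined by a loose path of length $2M-8$ between vertices of degree two. The sentence holds whenever there is a $1$-closed copy of $H$. We have $f(H)=0$, and every proper connected subhypergraph of $H$ has at most one cycle, so $f\ge0$ on all subhypergraphs of $H$.

Lemma 3, applied to $\varnothing$ and to $H$, shows that $\alpha\in S_k$.

### 5.2. Locality

For the rest of the proof, assume $\tau>2M-3$. Let $G,G'$ be $\alpha$-models; primed objects belong to $G'$. The letter $\ell$ denotes a power of two with $\ell\le M$, so $\ell<\tau$. Since $\tau>5$, Lemma 5(a) shows that two edges share at most two vertices, and that two vertices lie in at most two common edges.

Let $\Gamma(\bar x)$ consist of the vertices of $\bar x$ and all edges containing at least two of them. No other edge can be spanned after $s-2$ further rounds. So the $\sim_1$-class of $\bar x$ is unchanged if we replace the model by $\Gamma(\bar x)$ together with infinitely many isolated vertices. Since winning strategies combine over disjoint unions, we obtain:

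> **(D)** If $\Gamma(\bar x\bar y)$ is the disjoint union of $\Gamma(\bar x)$ and $\Gamma(\bar y)$, then the $\sim_1$-class of $\bar x\bar y$ is determined by those of $\bar x$ and $\bar y$.

**Lemma 9.**

*(a) Let $\ell\le M/2$. For every $w\in G$ and finite $U'\subseteq G'$, there is $w'\sim_\ell w$ with $\operatorname{dist}(w',U')>\ell$.*

*(b) Let $2\le\ell\le M$. Suppose that $\bar x\sim_\ell\bar x'$ and $\bar y\sim_\ell\bar y'$, and that $\operatorname{dist}(\bar x,\bar y)$ and $\operatorname{dist}(\bar x',\bar y')$ both exceed $\ell$. Then $\bar x\bar y\sim_\ell\bar x'\bar y'$.*

*Proof.* (a) The empty hypergraph is $2\ell$-closed. As in the proof of Lemma 6, $w$ lies in an $\ell$-closed $Y$ that is safe over $\varnothing$. Choose an $\ell$-closed $A'\supseteq U'$ and apply Lemma 5(e) with $X=\varnothing$. The image of $w$ has the required properties, by Lemmas 5(c) and 6.

(b) Write $\ell=2h$ and use induction. By symmetry, consider a move $w\in G$.

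If $\operatorname{dist}(w,\bar y)\le h$, choose $w'$ with $\bar yw\sim_h\bar y'w'$. Then $\operatorname{dist}(w',\bar y')\le h$. The groups $\bar x$ and $\bar yw$ are at distance greater than $h$, as are their primed counterparts. The case $\operatorname{dist}(w,\bar x)\le h$ is symmetric. In the remaining case, choose $w'\sim_hw$ at distance greater than $h$ from $\bar x'\bar y'$ by (a), and use the three groups $\bar x,\bar y,w$.

If $h\ge2$, induction combines the groups. If $h=1$, use (D). Its hypothesis holds on both sides: no edge meets two groups, every edge of $\Gamma(\bar x\bar yw)$ meets $\bar x$ or $\bar y$, and $\operatorname{dist}(\bar x,\bar y)\ge3$. ∎

### 5.3. The last rounds

Call a tuple $\bar x$ of distinct vertices *simple* if distinct edges of $\Gamma(\bar x)$ meet only inside $\bar x$. The *trace* of an edge of $\Gamma(\bar x)$ is the set of entries of $\bar x$ that it contains. Traces of different tuples are compared by the positions of their entries.

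**Lemma 10.** *Simple tuples of the same length with the same set of traces are $\sim_1$-equivalent.*

*Proof.* Play on $\Gamma(\bar x)$ and $\Gamma(\bar x')$ with isolated vertices added. Suppose that Spoiler first chooses $w$ on the unprimed side. On each side, select one edge for each trace. If $w\notin\bar x$ lies in an edge, select that edge.

The tuples together with their selected edges are isomorphic. Duplicator follows this isomorphism and answers all other moves with isolated vertices, preserving equality.

An unselected edge shares its trace with another edge, so that trace has size two. It can be spanned only if all $s-2$ moves are made on its remaining vertices. The first move is not on such a vertex, on either side. Thus Duplicator wins. ∎

**Lemma 11.** *Let $x,y$ be adjacent, with $\{x\}$ $2$-closed, and let $e$ be the unique edge containing them. The $\sim_2$-class of $xy$ depends only on whether $x,y$ have a common neighbour outside $e$.*

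*Proof.* By Lemma 5(b), $e$ is $1$-closed. Moves repeating $x$ or $y$ are answered by repeating the corresponding vertex.

For $w\notin\{x,y\}$, the triple $xyw$ is simple. Indeed, any two edges of $\Gamma(xyw)$ share a vertex of the triple. If their union contains $x$, it is a tree, so they share nothing else. Otherwise they share exactly $y$ and $w$.

If $w\in e$, the only trace is $\{x,y,w\}$. If $w\notin e$, the traces are $\{x,y\}$ together with some of $\{x,w\}$ and $\{y,w\}$. Both of these occur exactly when $w$ is a common neighbour outside $e$.

Every other possibility is always realized: take a third vertex of $e$, or use (E) with $r=1$ to add to $e$ an isolated vertex or a pendant edge at $x$ or $y$. Lemma 10 completes the proof. ∎

### 5.4. The main strategy

Let $\rho(x)$ be the distance from $x$ to the nearest corner. Call $x$ *$\ell$-marked* if $\rho(x)\le\ell-4$. In particular, no vertex is $2$-marked. Lemma 5(d) gives, for $r<\tau$,
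$$
\{x\}\text{ is }r\text{-closed}\quad\Longrightarrow\quad\rho(x)\ge r-2.\tag{2}
$$
So an $(\ell-1)$-closed vertex is not $\ell$-marked.

For $2\le\ell\le M$, call a tuple $\bar x$ *$\ell$-scattered* if the following hold.

- **(A1)** Any two entries are at distance at least $\max(2,\ell-1)$, and no three entries are pairwise within distance $\ell$.
- **(A2)** Each $\{x_i\}$ is $(\ell-2)$-closed. Every connected subhypergraph with at most $\ell$ edges that contains two entries is an $(\ell-2)$-closed tree.

Its *profile* records the numbers $\min(\operatorname{dist}(x_i,x_j),\ell+1)$ and which entries are $\ell$-marked.

**Lemma 12.** *Two $\ell$-scattered tuples with the same profile are $\sim_\ell$-equivalent.*

*Proof.* Write $\ell=2h$ and use induction. By symmetry, consider a move $y\in G$. Put
$$
I=\{i:\operatorname{dist}(x_i,y)\le h\}.
$$
By (A1), $|I|\le2$.

**Base: $\ell=2$.** If $y=x_i$, answer with $x_i'$. Otherwise the traces of $\bar xy$ are $\{x_i,y\}$ for $i\in I$. The tuple is simple: edges with the same trace share only that trace, and edges with different traces form a tree by (A2). The same applies on the primed side.

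By Lemma 10, it suffices to find $y'\notin\bar x'$ adjacent to exactly those $x_i'$ with $i\in I$. If $|I|=2$, the profile supplies a common neighbour, and (A1) excludes adjacency to a third entry. If $|I|\le1$, take a $1$-closed $A'\supseteq\bar x'$ and use (E) to add an isolated vertex or a pendant edge at the required entry.

**Step: $\ell\ge4$.** We have $\ell-2\ge h\ge2$. Every entry is therefore $h$-closed, so $x_j\sim_hx_j'$ by Lemma 6. Different entries are at distance greater than $h$. By Lemma 9(b), it suffices to find $y'$ such that
$$
(x_i)_{i\in I}\,y\ \sim_h\ (x_i')_{i\in I}\,y',
\qquad
\operatorname{dist}(x_j',y')>h\quad(j\notin I).\tag{3}
$$
If $I=\varnothing$, use Lemma 9(a).

*Case $I=\{i\}$.* Write $x=x_i$, $x'=x_i'$ and $t=\operatorname{dist}(x,y)\le h$. Call the pair $xy$ *special* if either

- $h\ge4$ and $y$ is $h$-marked; or
- $h=2$, $t=1$, and $x,y$ have a common neighbour outside their edge.

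By Lemma 5(d) and (2), a pair joined by a geodesic that is an $h$-closed tree is not special.

We first check that, given that $\{x\}$ is $(\ell-2)$-closed, the $\sim_h$-class of $xy$ depends only on $t$ and on whether the pair is special. By Lemma 5(b,d), every connected subhypergraph containing $x$ with $j\le h$ edges is an $(\ell-2-j)$-closed tree. There are three possibilities.

- If $t\le h-2$, a geodesic from $x$ to $y$ is an $h$-closed loose path. Apply Lemma 6.
- If $t\ge\max(2,h-1)$, the pair is $h$-scattered and $x$ is not $h$-marked. Apply induction.
- If $h=2$ and $t=1$, apply Lemma 11.

It remains to choose $y'$.

Suppose that $xy$ is not special. Take an $h$-closed $A'\supseteq\bar x'$. Use Lemma 5(e) to attach a loose path $P'$ of length $t$ at $x'$, meeting $A'$ only in $x'$, so that $P'$ and $A'\cup P'$ are $h$-closed. Let $y'$ be its other end. Then $x'y'$ is not special. By Lemma 5(c), $y'$ has distance $t$ from $x'$ and distance greater than $h$ from the other entries. So (3) holds.

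Suppose that $xy$ is special. If $h\ge4$, then (2) gives
$$
\ell-4\le\rho(x)\le t+h-4\le\ell-4.
$$
Thus $t=h$ and $x$ is $\ell$-marked. Hence $\rho(x')=\ell-4$. Along a geodesic from $x'$ to a nearest corner, choose $y'$ at distance $h$ from $x'$ and distance $h-4$ from that corner. If $h=2$, then $x$ is a corner, so $x'$ is a corner too. Let $y'$ be another vertex of a triple witnessing this.

In both situations $x'y'$ is special and has distance $t$. Suppose that $y'$ were within distance $h$ of another entry $x_j'$. By (A2), a union of geodesics from $y'$ to $x'$ and to $x_j'$ would be an $(\ell-2)$-closed tree. The first geodesic would then be an $h$-closed tree, which is impossible for a special pair. So (3) holds.

*Case $I=\{i,j\}$.* Put $D=\operatorname{dist}(x_i,x_j)\in\{\ell-1,\ell\}$. Let $T$ be a union of geodesics from $y$ to $x_i$ and to $x_j$. Let $P'$ be a geodesic from $x_i'$ to $x_j'$; it has length $D$. By (A2), both $T$ and $P'$ are $h$-closed trees.

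If $\operatorname{dist}(x_i,y)+\operatorname{dist}(y,x_j)=D$, then $T$ and $P'$ are loose paths of the same length. Let $y'$ correspond to $y$ under an isomorphism that sends $x_i,x_j$ to $x_i',x_j'$, and apply Lemma 6.

Otherwise $D=2h-1$, and both distances from $y$ equal $h$. Let $y'$ be a vertex of the middle edge of $P'$ that belongs to no other edge of $P'$. Such a vertex exists **because $s\ge3$**. By Lemma 5(c), it has distance $h$ from both ends.

The triples $x_iyx_j$ and $x_i'y'x_j'$ lie in $h$-closed trees, and both have distances $h,h,2h-1$. A connected subhypergraph with at most $h$ edges containing two entries of either triple is a geodesic. It therefore lies in the corresponding tree and is itself an $h$-closed tree. Thus both triples are $h$-scattered, with no $h$-marked entries. Induction shows that they are $\sim_h$-equivalent.

With either choice of $y'$, (A1) shows that no third entry is within distance $h$ of $y'$. This proves (3). ∎

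### 5.5. The first round

Given $a\in G$, we find $a'\in G'$ with $a\sim_Ma'$. By symmetry, this shows that $G$ and $G'$ agree on sentences of depth at most $k$, and hence that $\alpha\notin S_k$.

A *lollipop at $a$* is an inclusion-minimal connected hypergraph containing $a$ and a cycle. We use the following observation in both models.

> **(L)** If $X$ is an $(M-1)$-closed lollipop at $a$, then every connected $Z\ni a$ with at most $M-1$ edges either is a tree or contains $X$.

Indeed, if $Z$ is not a tree, then $d(Z\cap X)=d(Z)-d(X\cup Z/X)\le0$. Every component of $Z\cap X$ has $d\ge0$, by Lemma 5(a). So the component containing $a$ has $d=0$ and contains a cycle. By minimality it equals $X$.

**Case 1: $\{a\}$ is $(M-2)$-closed.** The one-element tuple $a$ is $M$-scattered. By Lemma 12, we need only an $(M-2)$-closed vertex $a'$ that is $M$-marked exactly when $a$ is.

If $a$ is not $M$-marked, use (E) to choose an $M$-closed vertex $a'$. It is not $M$-marked, by (2).

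If $a$ is $M$-marked, take a loose triangle with a loose path of length $M-4$ attached at a corner. This hypergraph has only one cycle, so it is safe over $\varnothing$. Choose an $M$-closed copy in $G'$, and let $a'$ be the free end of the path (the corner itself if $M=4$). Then $a'$ is $M$-marked. The copy is a lollipop at $a'$ with $M-1$ edges, so $\{a'\}$ is $(M-2)$-closed by (L) and Lemma 5(d).

**Case 2: $\{a\}$ is not $(M-2)$-closed.** By Lemma 5(d), there is a lollipop $X$ at $a$ with $e(X)\le M-2$. Since $\tau>2M-3$, the empty hypergraph is $(2M-3)$-closed. Therefore $X$ is safe over $\varnothing$, and by Lemma 5(b) it is $(2M-3-e(X))$-closed. Choose an $M$-closed copy $X'$ in $G'$, and let $a'$ correspond to $a$.

If $e(X)\le M-3$, then $X$ is $M$-closed and Lemma 6 finishes the proof.

Suppose that $e(X)=M-2$. From now on we use only that $X$ and $X'$ are $(M-1)$-closed, so the situation is symmetric. Put $h=M/2$. Lemma 6 gives $a\sim_ha'$. Given $y\in G$, we find $y'\in G'$ with $ay\sim_ha'y'$.

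*(i) Suppose that $\operatorname{dist}(a,y)>h$.* Apply Lemma 9(a) and then Lemma 9(b).

*(ii) Suppose that some geodesic $P$ from $a$ to $y$ has at most $h-1$ edges outside $X$.* Then $X\cup P$ is safe over $X$, and it is $h$-closed by (F) and Lemma 5(b). Use (E) to copy it over $X'$ with $h$-closed image, and apply Lemma 6.

*(iii) Otherwise, $\operatorname{dist}(a,y)=h$ and no geodesic from $a$ to $y$ shares an edge with $X$.* Use (E) to attach a new loose path $P'$ of length $h$ at $a'$ so that $X'\cup P'$ is $h$-closed. Let $y'$ be its other end. By Lemma 5(c), $P'$ is the only geodesic from $a'$ to $y'$. So the pair $a'y'$ has the same property relative to $X'$.

Let $P$ be any geodesic from $a$ to $y$, and let $Z\supseteq P$ be connected with $e(Z/P)\le h-1$. Then $Z$ has at most $M-1$ edges, of which at most $h-1<M-2$ belong to $X$. By (L), $Z$ is a tree. Thus every such $P$ is an $(h-1)$-closed tree, and the same argument applies to $P'$.

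By Lemma 5(d) and (2), the pairs $ay$ and $a'y'$ are $h$-scattered and have no $h$-marked entries. Both have distance $h$, so Lemma 12 gives $ay\sim_ha'y'$.

Hence $a\sim_Ma'$ in all cases. The zero-one $k$-law holds for every $\tau>2M-3$ and, by §5.1, fails at $\tau=2M-3=2^{k-s+2}-3$. This proves Theorem 1. ∎
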